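\documentclass[11pt,reqno]{amsart}

\usepackage{amsfonts,amssymb,amsmath,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Sym}{Sym}


\begin{document}

\title{A short proof of the symmetry of the free boundary $q$-Whittaker measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of He and Wheeler that a bounded Littlewood sum of skew $q$-Whittaker functions is symmetric in $(q,t)$ and in four boundary parameters. We show that the sum is obtained by adding up the even Schur coefficients of a single product, in which both symmetries are visible. The proof uses three textbook identities for Hall--Littlewood polynomials, and the fact that the odd parts of a partition can be rounded either up or down. No residues are computed. As a consequence, the sum is an average over the orthogonal group.
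\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Identities between $q$-Whittaker and Schur functions make it possible to study positive temperature growth models with determinants and Pfaffians, see \cite{IMS22}. Two such identities were proved bijectively by Imamura, Mucciconi, and Sasamoto \cite{IMS21}. One of them, later extended by He \cite{H23}, connects the half space $q$-Whittaker measure with the free boundary Schur measure of Betea, Bouttier, Nejjar, and Vuleti\'c \cite{BBNV18}. He and Wheeler showed that each identity is a degenerate case of a symmetry between two parameters, first in the periodic setting \cite{HW23} and then with free boundaries \cite{HW25a,HW25}.

The free boundary proof in \cite{HW25}, which is the only one we know of, has three stages. The four boundary parameters are first absorbed into the alphabet. Orthogonality and a Littlewood identity then turn the sum into an $n$-fold contour integral, which is not visibly symmetric in $(q,t)$. Finally, an inductive classification of iterated residues removes about half of the integrations. This leaves symmetric formulas whose shape depends on the parity of $n$.

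In this note we keep the two ingredients of the middle stage and dispense with the other two stages. The residue analysis is replaced by the observation that the sum of the even Schur coefficients does not distinguish multiplication by $e_r(y)$ from multiplication by $e_r(y^{-1})$. The boundary parameters are carried along at no cost. The result is one formula, valid for all $n$, which shows both symmetries.

Our argument is related to earlier work on integrals over classical groups. Baik and Rains \cite{BR01} wrote bounded Littlewood sums of Schur functions as such integrals. Rains and Vazirani \cite{RV07} proved Macdonald analogues of the underlying vanishing integrals, and Rains and Warnaar \cite{RW21} used integrals of this kind to obtain bounded Littlewood identities. Closest to us is the work of Venkateswaran \cite{V12}, who evaluated the Hall--Littlewood integrals with two extra parameters by means of principal values and Pfaffians. Proposition \ref{prop: boundary} below is a form of her result. We do not assume it: it is proved here in a few lines, see also Remark \ref{rmk: credit}.

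\subsection{Main results}

\subsubsection{Boundary weights}
Write $(q;q)_m=\prod_{i=1}^m(1-q^i)$, let $\binom{m}{k}_q$ be the $q$-binomial coefficient, and let $h_m(z;q)=\sum_{k=0}^m\binom{m}{k}_qz^k$ be the Rogers--Szeg\H{o} polynomial. If the partition $\lambda$ has $m_i$ parts equal to $i$, its weight, introduced by Warnaar \cite{W06}, is
\begin{equation}
\label{eq: h}
h_\lambda(a,b;q)=\prod_{i\geq 1}a^{m_{2i-1}}h_{m_{2i-1}}(b/a;q)\,h_{m_{2i}}(ab;q).
\end{equation}

\subsubsection{The symmetry}
Let $x=(x_1,x_2,\dotsc)$ be a finite or infinite alphabet, and write $P_{\lambda/\mu}(x;q,0)$ for the skew $q$-Whittaker function and $\lambda'$ for the conjugate of $\lambda$. For $n\geq 0$, set
\begin{equation}
\label{eq: Z}
Z_n(x;q,t;a,b,c,d)=\sum_{\mu\subseteq\lambda:\,\lambda_1\leq n}
\frac{h_{n-\lambda_1}(ab;q)\,h_{\lambda'}(a,b;q)}{(q;q)_{n-\lambda_1}\prod_{i\geq 1}(q;q)_{\lambda_i-\lambda_{i+1}}}
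P_{\lambda/\mu}(x;q,0)\,t^{|\mu|/2}h_{\mu'}\Bigl(\frac{c}{\sqrt t},\frac{d}{\sqrt t};q\Bigr).
\end{equation}
Up to normalization, this is the distribution function of the randomly shifted largest part in the free boundary $q$-Whittaker measure.

\begin{thm}[He--Wheeler {\cite[Theorem 1.1]{HW25}}]
\label{thm: symmetry}
For every $n\geq 0$, the sum $Z_n(x;q,t;a,b,c,d)$ is unchanged by exchanging $q$ and $t$, and is also unchanged by any permutation of $a,b,c,d$.
\end{thm}

\subsubsection{A symmetric formula}
Let $y=(y_1,\dotsc,y_n)$ be auxiliary variables. For an alphabet $z=(z_1,z_2,\dotsc)$ and a scalar $u$, put
\begin{equation*}
E(z)=\prod_{i=1}^n\prod_{j}(1+y_iz_j),\qquad
A(u)=\prod_{1\leq i<j\leq n}(1-uy_iy_j),\qquad
S(u)=\prod_{1\leq i\leq j\leq n}(1-uy_iy_j).
\end{equation*}
Call $\lambda$ \emph{even} if all of its entries are even. Define a linear functional $\cI$ on symmetric polynomials in $y$ by its values on Schur polynomials,
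\begin{equation}
\label{eq: I}
\cI\bigl(s_\lambda(y)\bigr)=\mathbf 1_{\lambda\text{ even}},\qquad \lambda=(\lambda_1,\dotsc,\lambda_n).
\end{equation}
Theorem \ref{thm: symmetry} can be read off from the following formula.

\begin{thm}
\label{thm: formula}
For every $n\geq 0$,
\begin{equation}
\label{eq: formula}
Z_n(x;q,t;a,b,c,d)=\cI\left(\frac{A(qt)}{S(q)S(t)}\,E(x,a,b,c,d)\right).
\end{equation}
\end{thm}

\begin{rmk}
We treat both sides as formal power series in the \emph{parameters} $q,t,a,b,c,d,x_1,x_2,\dotsc$, with $\cI$ applied to each coefficient. The sum \eqref{eq: Z} is well defined in this sense, because its $(\lambda,\mu)$ term is a power series in the parameters which is homogeneous of degree $|\lambda|$ in $(x,c,d,\sqrt t)$. Both theorems also hold for complex parameters with $|q|,|t|<1$ and $\sum_j|x_j|<\infty$, see Corollary \ref{cor: On}.
\end{rmk}

\begin{ex}
If $n=1$, then $A(u)=1$, $S(u)=1-uy_1^2$, and $\cI$ is the average over $y_1=\pm1$. Thus $Z_1$ is the sum of the elementary symmetric functions of even degree in $(x,a,b,c,d)$, divided by $(1-q)(1-t)$. For $x=(x_1)$ this agrees with \cite[Example 1.4]{HW25}.
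\end{ex}

\subsection{Further directions}
The factor $A(qt)/(S(q)S(t))$ is the equivariant Euler characteristic of the Koszul complex for the equation $XY=YX$, where $X$ and $Y$ are symmetric $n\times n$ matrices of weights $q$ and $t$, and $O(n)$ acts by conjugation. From this point of view, the $(q,t)$ symmetry exchanges $X$ and $Y$. One may ask whether the individual terms of \eqref{eq: Z}, or the bijection of \cite{IMS21}, can be seen in the geometry of commuting symmetric matrices.

\subsection{Organization}
Section \ref{sec: prelim} states the standard facts that we use, and Section \ref{sec: proof} proves Theorem \ref{thm: formula}. Section \ref{sec: extra} records some consequences.

\section{Preliminaries}
\label{sec: prelim}

\subsection{Symmetric Laurent polynomials}
Both sides of \eqref{eq: formula} equal $1$ when $n=0$, so we fix $n\geq 1$. A \emph{signature} is a sequence of integers $\lambda_1\geq\dotsb\geq\lambda_n$. For $i\in\mathbb Z$, let $m_i(\lambda)$ count its entries equal to $i$, and let $\odd(\lambda)$ count its odd entries. Put
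\begin{equation*}
v_\lambda=\prod_{i\in\mathbb Z}(q;q)_{m_i(\lambda)}.
\end{equation*}
We identify the set $\cP_n$ of partitions with at most $n$ parts with the set of signatures having $\lambda_n\geq 0$.

Let $\cR$ be the ring of symmetric Laurent polynomials in $y$ over $\mathbb Q$, and let $e_r\in\cR$ be the elementary symmetric polynomials. Write $\overline f(y)=f(y_1^{-1},\dotsc,y_n^{-1})$ and
\begin{equation*}
\langle f,g\rangle=\frac1{n!}\CT\Bigl[f\,\overline g\,\prod_{i\neq j}(1-y_i/y_j)\Bigr],
\end{equation*}
where $\CT$ is the constant term in $y$. Clearly $\langle f,gh\rangle=\langle f\overline g,h\rangle$. Homogeneous elements of different degrees are orthogonal, so $f\in\cR$ can also be paired with a symmetric power series in $y$, and only finitely many terms contribute.

Let $\widehat\cR$ be the ring of formal power series in the parameters with coefficients in $\cR$. The bar, the pairing, and all linear functionals are extended to $\widehat\cR$ term by term.

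\subsection{Hall--Littlewood polynomials}
Write $P_\lambda=P_\lambda(y;0,q)$ for the Hall--Littlewood polynomial with parameter $q$. The $P_\lambda$ with $\lambda\in\cP_n$ are a basis of the symmetric polynomials in $y$ over $\mathbb Q[q]$, they reduce to the $s_\lambda$ at $q=0$, and $P_{\lambda+(1^n)}=e_nP_\lambda$ \cite[Chapter III, Section 2]{M95}. The last relation defines $P_\lambda$ and $s_\lambda$ for all signatures, giving bases of $\cR[q]$ and $\cR$. We extend $\cI$ to $\cR$ by imposing \eqref{eq: I} for all signatures.

We need three classical identities. The first is the \emph{Pieri rule} \cite[Chapter III, (3.2), and Chapter VI, Sections 5--7]{M95},
\begin{equation}
\label{eq: pieri}
E(x)P_\mu=\sum_{\lambda\in\cP_n}P_{\lambda'/\mu'}(x;q,0)\,P_\lambda,\qquad \mu\in\cP_n.
\end{equation}
For a single variable $z$, the coefficient $P_{\lambda'/\mu'}(z;q,0)$ equals $\prod_{i\geq1}\binom{m_i(\lambda)}{k_i}_qz^{k_i}$ if $\mu$ is obtained from $\lambda$ by lowering $k_i$ of its parts from $i$ to $i-1$ for each $i\geq 1$, and is zero otherwise.

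The second is \emph{orthogonality} (see \cite[Chapter VI, Section 9]{M95}, or \cite[Theorem 3.1]{V12}). For $\lambda,\mu\in\cP_n$,
\begin{equation}
\label{eq: orth}
\Bigl\langle \frac{P_\lambda}{T(q)},P_\mu\Bigr\rangle=\frac{\delta_{\lambda\mu}}{v_\lambda},
\qquad\text{where}\qquad T(q)=\prod_{i,j=1}^n(1-qy_i/y_j).
\end{equation}

The third is the \emph{Littlewood identity} \cite[Chapter III, Section 5, Example 2]{M95}, an equality of power series in $y$,
\begin{equation}
\label{eq: littlewood}
\sum_{\lambda\in\cP_n\text{ even}}P_\lambda=\frac{A(q)}{S(1)}.
\end{equation}
Its two-parameter extension is due to Warnaar \cite[Theorem 1.1]{W06}. For completeness we include the known derivation from the Pieri rule.

\begin{lem}[Warnaar]
We have
\begin{equation}
\label{eq: warnaar}
\sum_{\lambda\in\cP_n}h_\lambda(a,b;q)P_\lambda=E(a,b)\frac{A(q)}{S(1)}.
\end{equation}
\end{lem}

\begin{proof}
Multiply \eqref{eq: littlewood} by $E(a)$ and use \eqref{eq: pieri}. To get an even partition from $\lambda$, one must lower exactly the odd parts, so the result is $\sum_\lambda a^{\odd(\lambda)}P_\lambda$. Now multiply by $E(b)$. If $k$ of the $m_i=m_i(\lambda)$ parts equal to $i$ are lowered, then $m_i-k$ of these $m_i$ parts end up odd when $i$ is odd, and $k$ do when $i$ is even. The coefficient of $P_\lambda$ is therefore
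\begin{equation*}
\prod_{i=1,3,\dotsc}\Bigl(\sum_k\binom{m_i}{k}_qa^{m_i-k}b^k\Bigr)\prod_{i=2,4,\dotsc}\Bigl(\sum_k\binom{m_i}{k}_qa^kb^k\Bigr)=h_\lambda(a,b;q).\qedhere
\end{equation*}
\end{proof}

\section{A symmetric formula for the free boundary $q$-Whittaker measure}
\label{sec: proof}

\subsection{Inverting the variables}
Let $J$ be the ideal of $\cR$ generated by the differences $e_r-\overline{e_r}$ for $1\leq r\leq n$.

\begin{lem}
\label{lem: rounding}
The functional $\cI$ vanishes on $J$.
\end{lem}

\begin{proof}
It suffices to show that $\cI(s_\lambda e_r)=\cI(s_\lambda\overline{e_r})$ for every signature $\lambda$. By the Pieri rule for Schur polynomials and $\overline{e_r}=e_{n-r}/e_n$,
\begin{equation*}
s_\lambda e_r=\sum_\epsilon s_{\lambda+\epsilon},\qquad s_\lambda\overline{e_r}=\sum_\epsilon s_{\lambda-\epsilon},
\end{equation*}
where each sum is over those $\epsilon\in\{0,1\}^n$ with $r$ ones for which the index is a signature. The index is even exactly when $\epsilon$ marks the odd entries of $\lambda$. Rounding all odd entries up, or all of them down, does give a signature. Hence $\cI$ takes the value $\mathbf 1_{\odd(\lambda)=r}$ on both sums.
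\end{proof}

For $f,g\in\widehat\cR$, write $f\equiv g$ if all coefficients of $f-g$ lie in $J$. This is congruence modulo an ideal of $\widehat\cR$, so it respects products and inverses of units, and it implies $\cI(f)=\cI(g)$. A polynomial $G(y,w)$ which is symmetric in $y$ and in $w=(w_1,\dotsc,w_n)$ separately is a polynomial in the $e_r(y)$ and $e_r(w)$, so $G(y,y^{-1})\equiv G(y,y)$. In particular,
\begin{equation}
\label{eq: congruences}
\overline{E(a,b)}\equiv E(a,b),\qquad \overline{A(q)}\equiv A(q),\qquad T(q)\equiv\prod_{i,j=1}^n(1-qy_iy_j)=A(q)S(q).
\end{equation}

\subsection{The boundary functional}
For a signature $\lambda$, let $H_\lambda$ be the product \eqref{eq: h} taken over all $i\in\mathbb Z$. Thus
\begin{equation}
\label{eq: H}
H_\lambda=h_{m_0(\lambda)}(ab;q)\,h_\lambda(a,b;q)\qquad\text{for }\lambda\in\cP_n.
\end{equation}
Define a $\mathbb Q[q]$-linear functional $\cL$ on $\cR[q]$ by $\cL(P_\lambda)=H_\lambda/v_\lambda$. Adding $2$ to every entry of $\lambda$ does not change $H_\lambda$, $v_\lambda$, or whether $\lambda$ is even. Hence
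\begin{equation}
\label{eq: shift}
\cL(e_n^2f)=\cL(f),\qquad \cI(e_n^2f)=\cI(f).
\end{equation}

\begin{prop}
\label{prop: boundary}
For all $f\in\widehat\cR$, we have $\cL(f)=\cI\bigl(fE(a,b)/S(q)\bigr)$.
\end{prop}

\begin{proof}
Put $B=E(a,b)A(q)$. We first show that for $f\in\cR$,
\begin{equation}
\label{eq: prelim}
\cL\bigl(fT(q)\bigr)=\cI\bigl(f\overline B\bigr).
\end{equation}
By \eqref{eq: shift} we may multiply $f$ by a large power of $e_n^2$, and so assume that $fT(q)$ and $f\overline B$ are polynomials in $y$ divisible by $e_n$. Then $fT(q)=\sum_{\lambda\in\cP_n}c_\lambda P_\lambda$ is a finite sum, with $c_\lambda=0$ unless $m_0(\lambda)=0$. By \eqref{eq: orth}, $c_\lambda/v_\lambda=\langle f,P_\lambda\rangle$. Using \eqref{eq: H} and then \eqref{eq: warnaar}, we obtain
\begin{equation*}
\cL\bigl(fT(q)\bigr)=\sum_{\lambda\in\cP_n}h_\lambda(a,b;q)\langle f,P_\lambda\rangle
=\Bigl\langle f,\frac{B}{S(1)}\Bigr\rangle
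=\Bigl\langle f\overline B,\frac{1}{S(1)}\Bigr\rangle
=\cI\bigl(f\overline B\bigr).
\end{equation*}
The last step is the $q=0$ case of \eqref{eq: orth} and \eqref{eq: littlewood}: the Schur polynomials are orthonormal, and $1/S(1)$ is the sum of the even ones.

Identity \eqref{eq: prelim} extends term by term to $f\in\widehat\cR$. Since $T(q)$, $A(q)$ and $S(q)$ are units of $\widehat\cR$, we may replace $f$ by $f/T(q)$ and apply \eqref{eq: congruences}, which gives
\begin{equation*}
\cL(f)=\cI\left(f\,\frac{\overline B}{T(q)}\right)=\cI\left(f\,\frac{E(a,b)A(q)}{A(q)S(q)}\right)=\cI\left(f\,\frac{E(a,b)}{S(q)}\right).\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Theorems \ref{thm: symmetry} and \ref{thm: formula}}
Replace $\lambda$ and $\mu$ in \eqref{eq: Z} by their conjugates, so that both range over $\cP_n$. Then $n-\lambda_1$ becomes $m_0(\lambda)$ and $\lambda_i-\lambda_{i+1}$ becomes $m_i(\lambda)$. By \eqref{eq: H}, the fraction at the front of the summand becomes $\cL(P_\lambda)$. Summing over $\lambda$ with \eqref{eq: pieri}, we find
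\begin{equation*}
Z_n=\cL\Biggl(E(x)\sum_{\mu\in\cP_n}t^{|\mu|/2}h_\mu\Bigl(\frac c{\sqrt t},\frac d{\sqrt t};q\Bigr)P_\mu\Biggr)
=\cL\left(E(x,c,d)\frac{A(qt)}{S(t)}\right),
\end{equation*}
where the second equality is \eqref{eq: warnaar} with $(y,a,b)$ replaced by $(\sqrt t\,y,c/\sqrt t,d/\sqrt t)$. Proposition \ref{prop: boundary} turns this into \eqref{eq: formula}, whose right hand side is symmetric in $(q,t)$ and in $(a,b,c,d)$. \qed

\section{Integral formula and additional symmetries}
\label{sec: extra}

\subsection{An average over the orthogonal group}
Let $dg$ be the Haar probability measure on $O(n)$, and evaluate elements of $\cR$ at the eigenvalues of $g$. It is classical that $\int_{O(n)}s_\lambda(g)\,dg=\mathbf 1_{\lambda\text{ even}}$ for $\lambda\in\cP_n$, see \cite[Chapter VII, Section 3]{M95}. Since $\det(g)^2=1$, it follows that $\cI(f)=\int_{O(n)}f(g)\,dg$ for all $f\in\cR$.

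\begin{cor}
\label{cor: On}
For complex parameters with $|q|,|t|<1$ and $\sum_j|x_j|<\infty$, the sum \eqref{eq: Z} converges absolutely, and
\begin{equation*}
Z_n(x;q,t;a,b,c,d)=\int_{O(n)}\frac{\det(1-qt\,{\textstyle\bigwedge^2}g)}{\det(1-q\Sym^2g)\det(1-t\Sym^2g)}\prod_{z\in(x,a,b,c,d)}\det(1+zg)\,dg.
\end{equation*}
\end{cor}

\begin{proof}
As an identity of formal power series, this is \eqref{eq: formula}. The eigenvalues of $g$ have modulus $1$, so in the stated range the expansion of the integrand converges absolutely, uniformly in $g$. Every summand of \eqref{eq: Z} is a power series with nonnegative coefficients, as one sees by applying \eqref{eq: pieri} one variable at a time. The summands therefore converge absolutely in the same range, and the double sum may be rearranged.
\end{proof}

\begin{rmk}
\label{rmk: credit}
In this language, Proposition \ref{prop: boundary} with $f=P_\lambda$ is the two-parameter integral of Venkateswaran \cite[Section 5]{V12}, averaged over the two components of $O(n)$. Its case $a=b=0$ is a limit of a result of Rains and Vazirani \cite{RV07}, who also apply the Pieri rule to a difference like $e_1-\overline{e_1}$ in the kernel of such a functional. Venkateswaran recovers Warnaar's identity from her integral as $n\to\infty$, whereas our argument goes in the opposite direction at fixed $n$. The use of orthogonality and the Littlewood identity in \eqref{eq: prelim} follows He and Wheeler \cite[Section 4.1]{HW25}. What we add is that \eqref{eq: shift} and \eqref{eq: congruences} finish the computation, and the resulting formula \eqref{eq: formula}.
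\end{rmk}

\subsection{Parameters as variables and type $D$ symmetry}
The other two symmetries found in \cite[Section 3]{HW25} also follow from Theorem \ref{thm: formula}.

\begin{cor}
The sum $Z_n$ is a symmetric function of the combined alphabet $(x,a,b,c,d)$, of degree at most $n$ in each letter. Inverting any two letters $z,w$ multiplies it by $(zw)^{-n}$.
\end{cor}

\begin{proof}
The first statement is visible in \eqref{eq: formula}. The second follows from \eqref{eq: shift} and
\begin{equation*}
E(z,w)\equiv\overline{E(z,w)}=(zw)^ne_n^{-2}E(z^{-1},w^{-1}).\qedhere
\end{equation*}
\end{proof}

\end{document}
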